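\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}

\begin{document}
\title{Maximality of affine groups and of the group of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $P\Gamma L_2(F)$ is a maximal-closed permutation group of the
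projective line for every algebraically closed field $F$ of transcendence
degree at least $2$, and that this fails in transcendence degree $0$. This
answers a question of Kaplan and Simon, except in transcendence degree $1$.
We also extend their theorem on $AGL_n(\Qq)$ to all fields: if $V$ is an
infinite vector space of dimension at least $2$, then every permutation group
containing $AGL(V)$ is highly transitive or is affine over the prime field.
\end{abstract}
\maketitle

A group of permutations of an infinite set $\Omega$ is \emph{maximal-closed}
if it is maximal among the proper subgroups of $\Sym(\Omega)$ that are closed
under pointwise convergence. For a proper closed group, this says that every
larger group is \emph{highly transitive}, that is, $m$-transitive for all $m$.
Macpherson and Neumann \cite[Example 7.10]{MN} listed several such groups,
among them $AGL_\omega(\Ff_p)$. Others come from the study of reducts of
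first-order structures \cite{BM,AK}.

Kaplan and Simon \cite{KS} showed that $AGL_n(\Qq)$ for $2\le n\le\omega$ and
$PGL_n(\Qq)$ for $3\le n\le\omega$ are maximal-closed. Independently,
Bogomolov and Rovinsky \cite{BR} proved this for $P\Gamma L_n(F)$ over any
field, provided that $n\ge3$ and the projective space is infinite. These
results leave two gaps.

The first concerns affine groups over other fields. If $F$ is not its own
prime field $F_0$, then $AGL_n(F)$ lies in the larger group of $F_0$-affine
maps, an obstruction pointed out in \cite{KS}. The later work on infinite
spaces that we know of \cite{SS,BPSS} is about prime fields; finite spaces
were treated by Mortimer \cite{Mo}. Theorem \ref{thm:affine} shows that there
is no other obstruction. Over any field and in any dimension at least $2$, the
$F_0$-affine group of an infinite space contains every proper closed supergroup
of its affine group.

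The second gap is the projective line, where collinearity carries no
information. Kaplan and Simon \cite[Section 3]{KS} asked whether
$P\Gamma L_2(F)$ is maximal-closed when $F$ is algebraically closed of positive
transcendence degree. The best result known to us is that of Halevi and Kaplan
\cite{HK}: every larger group is $4$-transitive. In Theorem \ref{thm:line} we
prove that every larger group is highly transitive, in all characteristics, as
soon as the transcendence degree is at least $2$. Together with \cite{BR}, this
shows for instance that $P\Gamma L_n(\Cc)$ is maximal-closed for all $n\ge2$.
The statement is false in transcendence degree $0$ (Theorem
\ref{thm:algebraic}). We have not been able to settle transcendence degree $1$.

Both maximality proofs study a closure operator attached to a supergroup $G$
that is not highly transitive. Unlike \cite{KS}, they do not use the
classification of Jordan groups \cite{AM}. In the affine case, either the
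closures of pairs are the lines over a subfield with at least three elements,
or the closure is locally finite and the theorem of Cherlin and Zilber applies.
On the projective line, we examine the closure of two cosets of a group of
roots of unity. From it we deduce that the stabilizer in $G$ of a suitable
finite set commutes, away from a subline, with a M\"obius map. This forces a
certain $G$-conjugate of that map into $P\Gamma L_2(F)$, which turns out to be
impossible.

Several ingredients are borrowed. Passing from the degree of transitivity to a
Steiner system, and iterating a map that fixes a line to obtain collinear
points, are ideas from \cite{KS}. Lemmas \ref{lem:affinefamily} and
\ref{lem:linefamily} adapt ``case A'' of \cite{BR}. Lemma \ref{lem:closure}
consists of standard arguments about Jordan sets; see \cite{BMMN}.

\section{$AGL(V)$ lies in a unique maximal-closed group}

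\begin{defn}
Let $V$ be a vector space over a field $F$ with prime field $F_0$. We write
$AGL(V)$ for the group generated by $GL(V)$ and the translations, and
$AGL_{F_0}(V)$ for the corresponding group of $V$ regarded as an $F_0$-space.
\end{defn}

The group $AGL_{F_0}(V)$ consists of the permutations that preserve the
operation $x+y-z$. So it is closed, and it is proper when $V$ is infinite.

\begin{thm}\label{thm:affine}
Let $V$ be an infinite vector space of dimension at least $2$ over a field $F$,
and let $AGL(V)\le G\le\Sym(V)$. Then either $G\le AGL_{F_0}(V)$ or $G$ is
highly transitive.
\end{thm}

\subsection{A closure operator}
We begin in a general setting, which will also serve in Section
\ref{sec:line}. Let $G$ be a group of permutations of an infinite set $\Omega$.
We write $G_{(A)}$ for the pointwise stabilizer of $A$, and call two sets
\emph{conjugate} if some element of $G$ maps one onto the other.

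\begin{defn}
A \emph{Jordan family} is a $G$-invariant family $\calF$ of subsets of $\Omega$
such that:
\begin{itemize}
\item[(j1)] $G_{(Y)}$ is transitive on $\Omega\setminus Y$ for all $Y\in\calF$;
\item[(j2)] $Y_1\cup Y_2\neq\Omega$ for all $Y_1,Y_2\in\calF$.
\end{itemize}
Let $\cl(A)$ be the intersection of the members of $\calF$ containing $A$, or
$\Omega$ if there are none. We abbreviate $\cl(A\cup\{x\})$ to $\cl(A,x)$. A
\emph{flat} is a set equal to its closure. A tuple $(a_0,\dots,a_r)$ is
\emph{independent} if $a_i\notin\cl(a_0,\dots,a_{i-1})$ for all $i$.
\emph{Exchange holds over $A$} if $y\in\cl(A,x)\setminus\cl(A)$ always implies
$x\in\cl(A,y)$.
\end{defn}

These notions are $G$-invariant, and exchange over $A$ depends only on
$\cl(A)$. Every finite set contains an independent tuple with the same closure.

\begin{lem}\label{lem:closure}
Let $\calF$ be a Jordan family.
\begin{enumerate}
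\item For every flat $Y$, the group $G_{(Y)}$ is transitive on
$\Omega\setminus Y$. Hence $G$ is transitive on the independent tuples of any
given length.
\item If exchange fails over $A$, then the flats containing $A$ form a chain.
\item If exchange holds over $A$, $Y\supseteq A$ is a flat and $x\notin Y$,
then $\cl(A,x)\cap Y=\cl(A)$.
\item Suppose that exchange holds over all sets of size at most $r$. If
$(b_0,\dots,b_r)$ is an independent tuple in $\cl(a_0,\dots,a_r)$, then
$\cl(b_0,\dots,b_r)=\cl(a_0,\dots,a_r)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $x_1,x_2\notin Y$, choose $Y_i\in\calF$ with $Y\subseteq Y_i$ and
$x_i\notin Y_i$, and then $z\notin Y_1\cup Y_2$. Move $x_1$ to $z$ by
$G_{(Y_1)}$, and $z$ to $x_2$ by $G_{(Y_2)}$. The second assertion follows by
induction on the length.

(2) Suppose $y\in\cl(A,x)\setminus\cl(A)$ and $x\notin\cl(A,y)$. Applying (1)
to $\cl(A,y)$, we get $y\in\cl(A,x')$ for all $x'\notin\cl(A,y)$. By (1) for
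$\cl(A)$, every $y\notin\cl(A)$ has this property. If $X_1,X_2\supseteq A$ were
incomparable flats, any $y\in X_1\setminus X_2$ and $x'\in X_2\setminus X_1$
would violate it.

(3) A point $y\in(\cl(A,x)\cap Y)\setminus\cl(A)$ would give
$x\in\cl(A,y)\subseteq Y$.

(4) This is the Steinitz argument. Suppose that, after renumbering the $a_i$,
the points $b_0,\dots,b_{j-1},a_j,\dots,a_r$ have the same closure as
$a_0,\dots,a_r$. Take the least $i\ge j$ such that
$b_j\in\cl(b_0,\dots,b_{j-1},a_j,\dots,a_i)$. By exchange, replacing $a_i$ by
$b_j$ does not change the closure.
\end{proof}

\begin{assumption}
Until Theorem \ref{thm:affine} is proved, $V$ and $G$ are as in that theorem
and $G$ is not highly transitive. We let $\calF$ consist of the conjugates of
the proper finite-dimensional affine subspaces of $V$. Lines and planes are
taken over $F$.
\end{assumption}

\begin{lem}\label{lem:affinefamily}
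$\calF$ is a Jordan family.
\end{lem}
\begin{proof}
Condition (j1) is linear algebra. If $F$ is finite, so are the members of
$\calF$, and (j2) holds. Let $F$ be infinite and suppose $Y_1\cup Y_2=V$. We
may assume that $Y_2$ is an affine subspace. The infinite set
$J=V\setminus Y_1$ lies in $Y_2$, and $G_{(V\setminus J)}$ is transitive on
$J$.

Let $S$ be finite, and let $x\ne y$ span a line disjoint from $S$. Since $F$ is
infinite, some affine hyperplane $H$ contains $x,y$ and misses $S$. Choose
$\gamma\in AGL(V)$ sending two points of $J$ to $x,y$, with
$\gamma Y_2\subseteq H$. Then $\gamma J$ misses $S$, so $x$ and $y$ are in the
same $G_{(S)}$-orbit. Any two points outside $S$ can be joined to a third point
by lines that miss $S$. So $G_{(S)}$ is transitive on $V\setminus S$ for every
finite $S$, and $G$ is highly transitive, contrary to assumption.
\end{proof}

The empty set and all points, lines and planes are flats. By Lemma
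\ref{lem:closure}(2), exchange holds over sets of size at most $1$. The
closures of pairs are all conjugate, and we distinguish two cases according to
their size.

\subsection{Pairs are not flats}

\begin{fact}[The fundamental theorem of affine geometry; see \cite{Sch}]
\label{fact:fundamental}
Let $W$ be a vector space of dimension at least $2$ over a field with at least
three elements. A permutation of $W$ that maps lines onto lines is a semilinear
map followed by a translation.
\end{fact}

\begin{prop}\label{prop:thick}
If pairs are not flats, then $G\le AGL_{F_0}(V)$.
\end{prop}
\begin{proof}
As $AGL(V)$ is $2$-transitive, there is a set $K\subseteq F$ with
$\cl(x,y)=x+K(y-x)$ for all $x\ne y$. It contains $0$, $1$ and some third
element $c$. By Lemma \ref{lem:closure}(4), $a+K(b-a)=K$ for all distinct
$a,b\in K$. Taking $a=0$ shows that $K\setminus\{0\}$ is a multiplicative
group, and taking $(a,b)=(1,0)$ gives $1-K=K$. Hence
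$-1=c(1-c^{-1})/(1-c)\in K$, and $a-b=a(1-b/a)\in K$ for $a,b\in K$ with
$a\ne0$. So $K$ is a subfield, and $G$ permutes the lines of $V$ over $K$. Now
apply Fact \ref{fact:fundamental}, noting that semilinear maps are
$F_0$-linear.
\end{proof}

\subsection{Pairs are flats}

\begin{lem}\label{lem:locfin}
If pairs are flats, then every finite set has finite closure, and exchange
holds over it.
\end{lem}
\begin{proof}
If $F$ is finite, then $V$ has infinite dimension. A finite set then lies in
two incomparable finite subspaces, and Lemma \ref{lem:closure}(2) applies.

Let $F$ be infinite. We use induction on $r\ge2$, assuming that sets of size at
most $r$ have finite closure and that exchange holds over sets of size less
than $r$. This is true for $r=2$. Identify a plane of $V$ with $F^2$, and put
$L=F\times\{0\}$ and $x=(0,1)$. Let $Y$ be the closure of an independent
$r$-tuple in $L$, and put
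\[
N=|Y|,\qquad X=\cl(Y,x)\subseteq F^2 .
\]
By Lemma \ref{lem:closure}(1), it suffices to show that exchange holds over $Y$
and that $X$ is finite. Any set with more than $N$ elements contains an
independent $(r+1)$-tuple. In particular $X$ is conjugate to a subset of $L$,
so $X\neq V$. We will use the maps
\[
\delta_{a,c}(u,v)=(u+av,\,cv)\qquad(a\in F,\ c\in F^\times).
\]
They extend to elements of $GL(V)$, fix $L$ pointwise, and form a group acting
regularly on $F^2\setminus L$.

Suppose that exchange fails over $Y$, so that the flats containing $Y$ form a
chain. Then only one plane contains $L$, so $V=F^2$. Also $L\subseteq X$. The
map $\delta_{a,-1}$ is its own inverse and sends $X$ to a set comparable with
$X$, so it preserves $X$. Hence so does
$\delta_{a,1}=\delta_{0,-1}\delta_{a,-1}$, and $X=F\times C$ for some $C\ni0,1$.
For every $c\ne0$, the set $\delta_{0,c}X=F\times cC$ is comparable with $X$. If
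$C$ were finite we would get $cC=C$ for all $c\ne0$, which is absurd. So the
line $L'=\{0\}\times F$ meets $X$ in an infinite flat, which contains a
conjugate of $Y$. Therefore $L'$ and $X$ are comparable. This gives
$L'\subseteq X$ and $X=V$, a contradiction.

So exchange holds over all sets of size at most $r$. Since $X$ is not contained
in a line, Lemma \ref{lem:closure}(4) shows that every line meets $X$ in at
most $N$ points. Let $(a,c)\in X$ with $c\neq0$, and put $\delta=\delta_{a,c}$.
Then $\delta x=(a,c)$, so $\delta X=\cl(Y,\delta x)=X$ by exchange. The points
\[
\delta^jx=x+(1+c+\dots+c^{j-1})(a,c-1)\qquad(j\ge0)
\]
lie in $X$ and are collinear. So $\delta$ has order at most $N$, and $c$ is a
root of unity of order at most $N$. Thus $X$ is covered by finitely many lines
$F\times\{c\}$, and is finite.
\end{proof}

\begin{fact}[Cherlin, Zilber; see \cite{CHL,Ev}]\label{fact:CZ}
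Consider a pregeometry on an infinite set in which the empty set and the points
are flats and finite sets have finite closure. Suppose that, for each finite
flat $Y$, the automorphisms fixing $Y$ pointwise act transitively on its
complement. Then either all finite sets are flats, or the pregeometry is that
of a projective or affine space over a finite field.
\end{fact}

\begin{prop}\label{prop:thin}
If pairs are flats, then $F_0=\Ff_2$ and $G\le AGL_{\Ff_2}(V)$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:locfin} and \ref{lem:closure}(1), Fact \ref{fact:CZ} applies
to the pregeometry defined by $\cl$ on finite sets. Not all finite sets are
flats, as $G$ is not highly transitive. Since pairs are flats, we have an
affine space over $\Ff_2$, preserved by $G$. Let $\oplus$ be its addition, with
$0$ as origin. It remains to show that $\oplus$ is $+$.

Let $x,y,z\in V$ be non-collinear, and write $\cl(x,y,z)=\{x,y,z,w\}$. The
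point $w$ is in the plane of $x,y,z$ and is fixed by the affine maps that
permute them. So its three barycentric coordinates are equal: $3\ne0$ in $F$
and $3w=x+y+z$. The points $y,z,w$ are also non-collinear, so $3x=y+z+w$.
Subtracting gives $4(w-x)=0$. Hence $F$ has characteristic $2$ and $w=x+y+z$.

In particular $u\oplus v=u+v$ when $u,v$ are linearly independent over $F$. If
$u,v$ are distinct, nonzero and proportional, choose $z\notin Fu$. Then $u+z$
and $v+z$ are linearly independent, so
$u\oplus v=(u\oplus z)\oplus(v\oplus z)=(u+z)+(v+z)=u+v$. The remaining cases
are trivial.
\end{proof}

\subsection{Conclusion}
Propositions \ref{prop:thick} and \ref{prop:thin} prove Theorem
\ref{thm:affine}. Since $\Sym(V)$ is the only closed highly transitive group,
we obtain:

\begin{cor}
Let $V$ be an infinite vector space of dimension at least $2$ over $F$. Then
$AGL_{F_0}(V)$ is maximal-closed and contains every proper closed supergroup of
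$AGL(V)$. In particular, $AGL(V)$ is maximal-closed if and only if $F$ is a
prime field.
\end{cor}

\section{$P\Gamma L_2(F)$ is maximal}\label{sec:line}

\begin{defn}
For a field $K$, put $\widehat K=K\cup\{\infty\}$. The group $P\Gamma L_2(K)$
is the subgroup of $\Sym(\widehat K)$ generated by $\Aut(K)$ and the group
$PGL_2(K)$ of M\"obius maps.
\end{defn}

This group is closed. Indeed, it is $3$-transitive, and an element of its
closure that fixes $0,1,\infty$ agrees on each finite set with a field
automorphism, so is one itself. It is proper when $K$ is infinite, because no
field automorphism fixes $a$ and $b$ and moves $a+b$.

\begin{thm}\label{thm:line}
Let $F$ be an algebraically closed field of transcendence degree at least $2$
over its prime field. Then $P\Gamma L_2(F)$ is a maximal-closed subgroup of
$\Sym(\widehat F)$.
\end{thm}

\begin{fact}[{Halevi and Kaplan \cite[Theorem 3.2]{HK}}]\label{fact:HK}
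If $F$ is algebraically closed of transcendence degree at least $1$, then every
subgroup of $\Sym(\widehat F)$ properly containing $P\Gamma L_2(F)$ is
$4$-transitive.
\end{fact}

So it is enough to derive a contradiction from the following.

\begin{assumption}\label{asm:line}
$F$ is as in Theorem \ref{thm:line}, $\Omega=\widehat F$ and
$\Gamma=P\Gamma L_2(F)$. The group $G$, with $\Gamma\le G\le\Sym(\Omega)$, is
$m$-transitive but not $(m+1)$-transitive, where $m\ge4$.
\end{assumption}

Let $p$ be the characteristic exponent of $F$, so $p=1$ in characteristic $0$.
Let $k\subseteq F$ be the algebraic closure of the prime field, and put
$L=\widehat k$. For $x\in F$, let $k_x$ be the algebraic closure of $k(x)$ in
$F$; by hypothesis $k_x\ne F$. We write $\mu_q$ for the group of $q$-th roots
of unity and $\mu$ for the group of all roots of unity. Fix
$t\in F\setminus k$.

We use two standard properties of $F$. If $K$ is an algebraically closed
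subfield, then $\Aut(F/K)$ is transitive on $F\setminus K$. If $K$ is any
subfield, then the fixed field of $\Aut(F/K)$ is the perfect closure of $K$.

\subsection{A Steiner system}
Let $\calF$ consist of the sets $g\widehat K$, where $g\in G$ and $K$ is a
proper algebraically closed subfield of $F$.

\begin{lem}\label{lem:linefamily}
$\calF$ is a Jordan family.
\end{lem}
\begin{proof}
The groups $\Aut(F/K)$ give (j1). Suppose $Y_1\cup Y_2=\Omega$. We may assume
that $Y_2=\widehat K$ and, using $PGL_2(K)$, that the infinite set
$J=\Omega\setminus Y_1\subseteq\widehat K$ contains $0$ and $\infty$. Let $S$
be finite and let $x,y\notin S$ be distinct. Choose $\gamma\in PGL_2(F)$ sending
$0,\infty$ to $x,y$. The sets $\gamma(cK^\times)$, for
$c\in F^\times/K^\times$, form an infinite disjoint family, so one of them
misses $S$. For this $c$, the conjugate $\gamma(cJ)$ of $J$ contains $x,y$ and
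misses $S$. So $G_{(S)}$ moves $x$ to $y$. This makes $G$ highly transitive, a
contradiction.
\end{proof}

Call the closure of an $m$-element set a \emph{block}.

\begin{lem}\label{lem:blocks}\leavevmode
\begin{enumerate}
\item Exchange holds over all subsets of $L$ and over all sets of size at most
$m$.
\item Any $m$ distinct points form an independent tuple.
\item The blocks are proper subsets of $\Omega$, all of the same size $b>m$.
\item A block is the closure of any $m$ of its points. So a block that has $m$
points in a flat is contained in that flat.
\end{enumerate}
\end{lem}
\begin{proof}
If $x,y$ are algebraically independent over $k$, then $\widehat{k_x}$ and
$\widehat{k_y}$ are incomparable flats containing $L$. Every set of size at
most $m$ is conjugate to a subset of $L$. So its closure is proper, and Lemma
\ref{lem:closure}(2) gives (1).

If $|A|<m$, then $G_{(A)}$ preserves $\cl(A)\neq\Omega$ and is transitive on
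$\Omega\setminus A$. Hence $\cl(A)=A$, which gives (2). The blocks are all
conjugate. If they had size $m$, then $G$ would be $(m+1)$-transitive by Lemma
\ref{lem:closure}(1). This gives (3), and (4) follows from Lemma
\ref{lem:closure}(4).
\end{proof}

\begin{lem}\label{lem:small}
If $m\ge5$ and $b\le2m-2$, then $m$ is even and $b=m+1$.
\end{lem}
\begin{proof}
Let $q\in\{m,m-1,m-2\}$ be prime to $p$. Accordingly, let $B$ be the block
through $\mu_m$, through $\mu_{m-1}\cup\{0\}$, or through
$\mu_{m-2}\cup\{0,\infty\}$. Then $B\cap F^\times$ is a union of cosets of
$\mu_q$, and $m<|B|\le2m-2$.
\begin{itemize}
\item If $q=m$, there is only one coset. As $B$ is invariant under
$z\mapsto1/z$, we get $b=m+2$.
\item If $q=m-1$, there is again only one coset, so $b=m+1$.
\item If $q=m-2$, there are at least two cosets, so $b=2m-2$.
\end{itemize}
These three values are distinct for $m\ge5$. So at most one of $m,m-1,m-2$ is
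prime to $p$. This forces $p=2$ and $m$ even, and the case $q=m-1$ applies.
\end{proof}

\subsection{Roots of unity}

\begin{prop}\label{prop:roots}
The number $m$ is odd, so $m\ge5$, and the blocks are infinite. If
$P\subseteq\mu$ has size $m$, then $\mu x\subseteq\cl(P,x)$ for all
$x\notin L$.
\end{prop}
\begin{proof}
Let $n$ be the even one of $m$ and $m+1$. If $n/2-1$ is prime to $p$, put
$l=n/2-1$ and $E=\{0,\infty\}$. Otherwise put $l=n/2$ and $E=\emptyset$. In
both cases $l$ is prime to $p$. For $u,v\in F^\times$ with $u/v\notin k$, let
\[
S(u,v)=E\cup u\mu_l\cup v\mu_l .
\]
These sets have size $n$ and are all conjugate under $\Gamma$. The set $S(u,v)$
is invariant under multiplication by $\mu_l$ and under $z\mapsto uv/z$. Put
$\Pi=\cl(S(1,t))$. We claim that
\begin{equation}\label{eq:span}
\Pi=\cl(S(u,v))\quad\text{whenever }u,v\in\Pi\cap F^\times\text{ and }
u/v\notin k .
\end{equation}
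Indeed, $S(u,v)\subseteq\Pi$ because $\Pi$ is invariant under $\mu_l$. Either
both $S(1,t)$ and $S(u,v)$ lie in blocks, and we use Lemma \ref{lem:blocks}(4),
or both are independent $(m+1)$-tuples, and we use Lemma \ref{lem:closure}(4).

So $\Pi$ is invariant under $z\mapsto uv/z$ for all $u,v$ as in
\eqref{eq:span}, and in particular under $z\mapsto t/z$. Let $M$ be the group
$\{c\in F^\times: c\Pi=\Pi\}$, and let $x\in\Pi\cap F^\times$. If $x\notin k$,
then $z\mapsto x/z$ preserves $\Pi$, so $x/t\in M$. If $x\in k$, then
$z\mapsto xt/z$ preserves $\Pi$, so $x\in M$. Thus
\[
\Pi\cap F^\times=M\cup tM .
\]

Suppose that $M\subseteq k$. Then $\Pi$ is covered by the flats $L$ and $tL$.
Take $m$ points of $S(1,t)$ including $1$ and $t$. Their block lies in $\Pi$
but in neither $L$ nor $tL$, so $b\le2m-2$ by Lemma \ref{lem:blocks}(4). If
$m\ge5$, then Lemma \ref{lem:small} gives $n=m$, so $\Pi$ is a block, of odd
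size $m+1$. But the involution $z\mapsto t/z$ preserves $\Pi$ and has no fixed
point in $L\cup tL$, a contradiction. If $m=4$, then
$S(1,t)=\{0,\infty,1,t\}$ and $\Pi$ is a block with at most three points in
each of $L$ and $tL$. So $\Pi=S(1,t)$, contradicting $b>m$.

Hence there is $s\in M\setminus k$. For every $j\ge1$ we have $s^j\in\Pi$, so
$\Pi=\cl(S(1,s^j))$ by \eqref{eq:span}. Thus $\Pi$ is invariant under
$\Aut(F/k(s^j))$, and the orbit of $s$ under this group is $\mu_js$. So
$\mu s\subseteq\Pi$. Since $s\in M$, also $\mu\subseteq\Pi$.

Now $\Pi$ contains $P$ and is not contained in $L$, so it is not a block.
Therefore $n=m+1$, and $\Pi=\cl(P,s)$ by Lemma \ref{lem:closure}(4). By Lemma
\ref{lem:closure}(3), the block $\cl(P)$ equals $\Pi\cap L$, which contains the
infinite set $\mu$. Finally, applying $\Aut(F/k)$ to the inclusion
$\mu s\subseteq\cl(P,s)$ gives the last assertion.
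\end{proof}

\begin{cor}\label{cor:mobius}
For every $\delta\in PGL_2(k)$ there is a finite $A\subseteq L$ such that
$\delta x\in\cl(A,x)$ for all $x\notin L$.
\end{cor}
\begin{proof}
If $A$ works for $\delta$ and $A'$ for $\delta'$, then $A\cup A'$ works for
$\delta\delta'$, and $\gamma A$ works for $\gamma\delta\gamma^{-1}$ when
$\gamma\in PGL_2(k)$. By Proposition \ref{prop:roots}, the statement holds for
the maps $z\mapsto\zeta z$ with $\zeta\in\mu$. Since $PGL_2(k)$ is simple, each
of its elements is a product of conjugates of these maps.
\end{proof}

\subsection{Commuting with a M\"obius map}
From now on let
\[
K=k_t,\qquad T=L\cup\{\gamma t:\gamma\in PGL_2(k)\}\subseteq\widehat K .
\]
Both $T$ and $\widehat K$ are invariant under $PGL_2(k)$. Invertible matrices
act on $\Omega$ as M\"obius maps, and $I$ is the identity matrix.

\begin{lem}\label{lem:torus}
Let $\delta\in GL_2(k)$ have distinct eigenvalues. There is a finite
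$Q\subseteq T$ such that, whenever $g\in G_{(Q)}$ and $x,gx\notin\widehat K$,
we have $g\delta x=\eta gx$ for some invertible matrix $\eta\in kI+k\delta$.
\end{lem}
\begin{proof}
After conjugating in $GL_2(k)$, we may assume that $\delta$ is diagonal, say
$\delta z=cz$. Then $kI+k\delta$ is the set of all diagonal matrices. Take $A$
as in Corollary \ref{cor:mobius}, with $0,\infty\in A$, and let $Q=A\cup tA$.

We have $cx\in\cl(A,x)$. Applying the corollary to $x/t$ and multiplying by
$t$, we also have $cx\in\cl(tA,x)$. Put $x'=gx$ and $y'=g(cx)$. As $g$ fixes
$Q$ pointwise, $y'\ne0,\infty$ and
\[
y'\in\cl(A,x')\cap\cl(tA,x')\subseteq\widehat{k_{x'}}\cap t\,\widehat{k_{x'/t}} .
\]
Hence $y'/x'=(y'/t)/(x'/t)$ lies in $k_{x'}\cap k_{x'/t}$. Since $x'\notin K$,
the elements $x'$ and $x'/t$ are algebraically independent over $k$, and this
intersection is $k$. So $y'\in k^\times x'$, as required.
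\end{proof}

Applying this to two matrices and to their product determines $\eta$.

\begin{prop}\label{prop:commute}
Let $c\in k\setminus\{0,1\}$. There is a finite $Q\subseteq T$ such that
$g(cx)=c\,g(x)$ whenever $g\in G_{(Q)}$ and $x,gx\notin\widehat K$.
\end{prop}
\begin{proof}
Consider
\[
\delta_1=\begin{pmatrix}c&0\\0&1\end{pmatrix},\qquad
\delta_2=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad
\delta_3=\delta_2\delta_1=\begin{pmatrix}ac&1\\c&0\end{pmatrix},
\]
where $a\in k$ is chosen with $(a^2+4)(a^2c+4)\ne0$. Each $\delta_i$ has
distinct eigenvalues, and $I,\delta_1,\delta_2,\delta_3$ are linearly
independent. Let $Q$ be the union of the three sets given by Lemma
\ref{lem:torus}.

Given $g$ and $x$, there are $\eta_1\in kI+k\delta_1$ and
$\eta_3\in kI+k\delta_3$ with $g\delta_1x=\eta_1gx$ and $g\delta_3x=\eta_3gx$.
Neither $\delta_1x$ nor $g\delta_1x$ lies in $\widehat K$, so the lemma also
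applies to $\delta_2$ at the point $\delta_1x$. It gives
$\eta_2\in kI+k\delta_2$ with $g\delta_3x=\eta_2\eta_1gx$. As $gx$ is
transcendental over $k$, the matrix $\eta_2\eta_1$ is a scalar multiple of
$\eta_3$.

Write $\eta_i=u_iI+v_i\delta_i$. The coefficients of $\delta_1$ and $\delta_2$
in $\eta_2\eta_1$ must vanish, so $u_2v_1=u_1v_2=0$. Since $\delta_1x\ne x$, we
have $v_1\ne0$. Then $u_2=0$, so $v_2\ne0$, so $u_1=0$. Thus $\eta_1$ acts as
$\delta_1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:line}]
We refute Assumption \ref{asm:line}. Choose $c\in\mu$ of order at least $5$,
let $\delta z=cz$, and take $Q$ as in Proposition \ref{prop:commute}.

\emph{Step 1: a conjugate of $\delta$ outside $\Gamma$.}
By Corollary \ref{cor:mobius}, $Q\subseteq\cl(A,t)$ for some finite
$A\subseteq L$. Since $m\ge5$, the tuple $(1,c,c^2,c^3,c^4)$ is independent.
Extend it to an independent tuple $(a_0,\dots,a_r)$ in $L$ whose closure
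contains $A$. By Lemmas \ref{lem:blocks}(1) and \ref{lem:closure}(3), both
\[
(a_0,\dots,a_r,t)\quad\text{and}\quad(a_0,a_1,a_2,a_3,t,a_4,\dots,a_r)
\]
are independent. Let $w\in G$ map the first tuple to the second. Then $w$
preserves $\cl(a_0,\dots,a_r,t)$, so $wQ\subseteq\widehat K$. Put
$\varepsilon=w\delta w^{-1}$. It maps $(1,c,c^2,c^3)$ to $(c,c^2,c^3,t)$. The
cross-ratio of the first quadruple is in $k$ and that of the second is not, so
$\varepsilon\notin\Gamma$.

\emph{Step 2: $\varepsilon$ agrees with an element of $\Gamma$ on
$Z=\Omega\setminus(\widehat K\cup w\widehat K)$.}
The set $Z$ is nonempty by (j2). By Lemma \ref{lem:blocks}(4), a block that
meets $Z$ has at most $2m-2$ points outside $Z$. Blocks are infinite, so $Z$ is
infinite.

Let $\sigma\in\Aut(F/K)$ and suppose $y,\sigma y\in Z$. Then
$g=w^{-1}\sigma w$ lies in $G_{(Q)}$, and neither $x=w^{-1}y$ nor
$gx=w^{-1}\sigma y$ lies in $\widehat K$. By Proposition \ref{prop:commute} and
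induction, $g\delta^jx=\delta^jgx$ for all $j\ge0$. As $\delta$ has finite
order, this gives
\begin{equation}\label{eq:galois}
\sigma\varepsilon^{\pm1}y=\varepsilon^{\pm1}\sigma y
\qquad\text{whenever }\sigma\in\Aut(F/K)\text{ and }y,\sigma y\in Z .
\end{equation}

Fix $y\in Z$, and recall that every point of $Z$ is $\sigma y$ for some
$\sigma\in\Aut(F/K)$. If $\varepsilon y$ were in $\widehat K$, then
$\varepsilon$ would be constant on $Z$ by \eqref{eq:galois}. Also
$\varepsilon y\notin w\widehat K$, since $\varepsilon$ preserves
$w\widehat K$. So $\varepsilon y\in Z$. By \eqref{eq:galois}, an element of
$\Aut(F/K)$ fixes $y$ if and only if it fixes $\varepsilon y$. Hence $K(y)$ and
$K(\varepsilon y)$ have the same perfect closure.

For large $i$, the field $K(y^{p^{-i}})$ is therefore a finite purely
inseparable extension of $K(\varepsilon y)$. As $K$ is perfect, it follows that
$K(\varepsilon y)=K(y^{p^j})$ for some $j\in\mathbb Z$. So
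$\varepsilon y=\gamma(y^{p^j})$ for some $\gamma\in PGL_2(K)$. The map
$\varepsilon_0(z)=\gamma(z^{p^j})$ belongs to $\Gamma$ and commutes with
$\Aut(F/K)$. By \eqref{eq:galois}, it agrees with $\varepsilon$ on all of $Z$.

\emph{Step 3: $\varepsilon=\varepsilon_0$.}
The element $h=\varepsilon_0^{-1}\varepsilon$ of $G$ fixes $Z$ pointwise.
Suppose $ha\ne a$ for some $a$. Choose a set $U$ of size $m-1$ containing $a$
and $y$ but not $ha$, and choose $v\notin\cl(U,ha)$. By Lemma
\ref{lem:blocks}(4), the block $B=\cl(U,v)$ does not contain $ha$. But $B$
meets $Z$, so $h$ fixes infinitely many of its points, and hence $hB=B$. This
is impossible, as $a\in B$.

So $\varepsilon=\varepsilon_0\in\Gamma$, contradicting Step 1.
\end{proof}

Kaplan and Simon, following a remark of Evans, deduce from their theorem that
$(\Qq,x+y-z)$ has no proper non-trivial definable reduct. The same argument
applies here.

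\begin{cor}
Let $H$ be the set of quadruples in $\widehat\Cc$ with cross-ratio $-1$. Let
$R$ be a relation definable without parameters in $(\widehat\Cc,H)$. Then
either $R$ is definable from equality or $H$ is definable from $R$, in both
cases without parameters.
\end{cor}
\begin{proof}
By von Staudt's theorem (see \cite{HK}),
$\Aut(\widehat\Cc,H)=P\Gamma L_2(\Cc)$. By Theorem \ref{thm:line}, the closed
group $\Aut(\widehat\Cc,R)$ is either this group or $\Sym(\widehat\Cc)$. In the
second case $R$ is definable from equality. In the first, note that
$(\widehat\Cc,H)$ is saturated because the field $\Cc$ is. A definable relation
of a saturated structure that is invariant under the automorphisms of a reduct
is definable in that reduct.
\end{proof}

\section{$P\Gamma L_2(F)$ is not maximal when $F$ is algebraic}

Here we color the orbits generically, in the manner of the construction of
random Cayley graphs by Cameron and Johnson \cite{CJ}.

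\begin{thm}\label{thm:algebraic}
Let $F$ be an infinite field that is algebraic over its prime field. Then
$\Gamma=P\Gamma L_2(F)$ preserves a copy of the random $4$-uniform hypergraph
on $\widehat F$, and is not maximal-closed.
\end{thm}
\begin{proof}
We first prove the following claim. Given a finite $A\subseteq\widehat F$ with
$|A|\ge3$ and a finite set $\mathcal O$ of $\Gamma$-orbits of $4$-sets, there
is $x\notin A$ such that the sets $S\cup\{x\}$, for the $3$-sets
$S\subseteq A$, lie in distinct orbits, none of them in $\mathcal O$. We may
assume $\infty\notin A$.

Suppose that $F$ has characteristic $0$. Call a prime $p$ \emph{bad} for a
$4$-set if one of its cross-ratios is not integral over $\mathbb Z_{(p)}$. The
bad primes form a finite set that depends only on the orbit. Choose distinct
primes $p_a$, for $a\in A$, that are not bad for any orbit in $\mathcal O$, and
such that the elements of $A$ are integral and pairwise incongruent at all
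primes of $\Qq(A)$ above them. By the Chinese remainder theorem, there is
$x\in\Qq(A)$ with $x\equiv a$ at all primes above $p_a$, for each $a\in A$.
Then $x\notin A$, and $p_a$ is bad for $S\cup\{x\}$ exactly when $a\in S$. So
$x$ is as required.

Suppose that $F$ has characteristic $p>0$. We look for $x$ in a large finite
subfield $\Ff_q\supseteq A$, where $q=p^N$. For an ordered triple $\bar s$ from
$A$, let $\lambda_{\bar s}$ be the M\"obius map sending it to $(0,1,\infty)$.
Recall that the double transpositions of a $4$-set are induced by M\"obius
maps. So if $S\neq S'$ and $S\cup\{x\}$, $S'\cup\{x\}$ are in the same orbit,
then, after possibly interchanging $S$ and $S'$,
\[
\lambda_{\bar s}(x)^{p^i}=\lambda_{\bar s'}(x)
\]
for some orderings $\bar s,\bar s'$ of $S,S'$ and some $0\le i\le N/2$. This
equation is non-trivial and has at most $p^i+1$ solutions. So these equations
exclude $O(\sqrt q)$ values of $x$, and the orbits in $\mathcal O$ exclude
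$O(N)$ more. For large $q$ some $x$ remains, which proves the claim.

Now enumerate the pairs $(A,\mathcal S)$, with $A$ as in the claim and
$\mathcal S$ a set of $3$-subsets of $A$. At each stage, finitely many orbits
have been declared to consist of edges or of non-edges. Choose $x$ by the
claim, avoiding those orbits, and declare the orbit of $S\cup\{x\}$ to consist
of edges if $S\in\mathcal S$ and of non-edges otherwise. Orbits that are never
considered consist of non-edges. The resulting hypergraph is $\Gamma$-invariant
and satisfies the extension axioms, so it is the random $4$-uniform hypergraph.
Its automorphism group is closed and has exactly two orbits on $4$-sets,
whereas $\Gamma$ has infinitely many by the claim.
\end{proof}

\section{Open questions}

Theorems \ref{thm:line} and \ref{thm:algebraic} decide the maximality of
$P\Gamma L_2(F)$ for every algebraically closed field, with one exception in
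each characteristic. What remains of the question of Kaplan and Simon is the
following.

\begin{question}
Is $P\Gamma L_2(F)$ maximal-closed when $F$ is the algebraic closure of
$\Qq(t)$ or of $\Ff_p(t)$?
\end{question}

Our proof needs the sets $\widehat{k_x}$ to be proper flats, both for exchange
and in Lemma \ref{lem:torus}, so it does not apply to these fields.

Theorem \ref{thm:affine} reduces the description of all closed supergroups of
$AGL(V)$ to a problem about linear groups.

\begin{question}
Let $V$ be as in Theorem \ref{thm:affine}. Does every proper closed supergroup
of $AGL(V)$ lie between the affine group and the semi-affine group of $V$ over
some subfield of $F$?
\end{question}

\end{document}
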